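\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\e}{\varepsilon}
\def \Z{{\bf Z}}
\def \Q{{\bf Q}}
\def \R{{\bf R}}
\def \T{{\bf T}}
\def \s{{\sigma}}

\begin{document}

\title{\bf On averages of $f(\theta^n x)$ and\\ the Riesz--Raikov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Riesz--Raikov theorem says that Khinchin's conjecture holds along $(\theta^n)$, for all integrable functions, when $\theta\ge 2$ is an integer. We show that it fails for every transcendental $\theta>1$, even for a function lying in all the classes $L(\log L)^\gamma$, $\gamma<1$. On the other hand, we prove it for every rational $\theta>1$, extending a theorem of Bourgain from $L^2$ to $L^1$.
\end{abstract}

\section{Introduction}

Write $\T=\R/\Z$ and $e(x)=\exp(2\pi i x)$, and denote the Lebesgue measure of a set $B$ by $|B|$. Functions on $\T$ are regarded as Borel functions on $\R$ with period 1. Given $f\in L^1(\T)$ and an increasing sequence $(\lambda_n)$, one asks whether
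\begin{equation}\label{khin}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N f(\lambda_n x)=\int_\T f \qquad \text{a.e.}
\end{equation}
The case $\lambda_n=n$ is Khinchin's conjecture \cite{kh}. Koksma \cite{ko} proved it under a weak condition on the Fourier coefficients of $f$. Marstrand \cite{ma} disproved it in general, and Bourgain \cite{bo88} gave a second disproof by his entropy method. The optimality of Koksma's condition is the subject of the paper of Berkes and Weber \cite{bw}. Thus for $\lambda_n=n$ some regularity of $f$ is indispensable.

The basic case in which no regularity is needed is the geometric progression. For $\theta>1$ put
$$
A_Nf(x)=\frac1N\sum_{n=1}^N f(\theta^nx).
$$
Raikov \cite{ra} proved that for integer $\theta$
\begin{equation}\label{rr}
\lim_{N\to\infty}A_Nf(x)=\int_\T f\qquad\text{for a.e. } x\in\R
\end{equation}
whenever $f\in L^1(\T)$, and Riesz \cite{ri} observed that this is an instance of Birkhoff's theorem. Growth alone does not explain the result. By Erd\H os \cite{er}, relation (\ref{khin}) can fail for lacunary $(\lambda_n)$; see Ho \cite{ho} for recent counterexamples and \cite{ffqq} for an account of the integer case.

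It is an old problem whether the Riesz--Raikov theorem remains true when $\theta$ is not an integer. Multiplication by $\theta$ is then no longer a transformation of $\T$, and the ergodic theorem does not apply. The known results point to a positive answer. By Weyl \cite{we}, (\ref{rr}) holds for all $\theta>1$ if $f$ is Riemann integrable. Bourgain proved (\ref{rr}) for $f\in L^2(\T)$ and algebraic $\theta$; see \cite{bo90}, where the rational case is treated in detail, and Lesigne \cite{le} for a multidimensional version. Rio \cite{rio} showed that for a fixed $f$ relation (\ref{rr}) holds for almost every $\theta$. Moreover, for transcendental $\theta$ any fixed number of consecutive terms $\theta^nx$ are asymptotically independent mod 1, which suggests that integrability should suffice, as in Kolmogorov's strong law. Our main result shows that it never does.

\bigskip\noindent
{\bf Theorem 1.} {\it Let $\theta>1$ be transcendental. There is a function $f\ge0$ on $\T$ with
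\begin{equation}\label{orl}
\int_\T f\,\big(\log(2+f)\big)^\gamma<\infty\qquad\text{for all }\ 0\le\gamma<1
\end{equation}
such that
$$
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N f(\theta^nx)=+\infty\qquad\text{for a.e. } x\in\R .
$$}

So the Riesz--Raikov theorem is valid for only countably many ratios; it is false, for example, for $\theta=e$ and $\theta=\pi$. In view of Rio's theorem, $f$ has to depend on $\theta$. The failure is not caused merely by the absence of a transformation of $\T$, as our second result shows.

\bigskip\noindent
{\bf Theorem 2.} {\it Let $\theta>1$ and assume that $\theta^d$ is rational for some integer $d\ge1$. Then (\ref{rr}) holds for every $f\in L^1(\T)$, and
\begin{equation}\label{weak}
\Big|\Big\{x\in[0,1]:\ \sup_{N\ge1}|A_Nf(x)|>\lambda\Big\}\Big|\le \frac{C_\theta}{\lambda}\,\|f\|_1\qquad(\lambda>0).
\end{equation}}

To our knowledge, Theorem 1 gives the first counterexample to (\ref{rr}), and Theorem 2 is new already for $\theta=3/2$. The step from $L^2$ to $L^1$ is not automatic in this subject: for $\lambda_n=2^{n^2}$, relation (\ref{khin}) holds in $L^2$ and fails in $L^1$, by the theorems of Bourgain and of Buczolich and Mauldin on ergodic averages along the squares (see \cite{bm}, \cite{ffqq}).

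Two cases are not settled here. We do not know whether (\ref{rr}) holds for all $f\in L^1$ when $\theta$ is algebraic and has no rational power; we expect that it does. Nor do we decide whether Bourgain's $L^2$ theorem extends to transcendental $\theta$.

\medskip
We describe the two mechanisms. For transcendental $\theta$, Kronecker's theorem provides integers $k_h$ imitating a geometric progression with \emph{arbitrarily prescribed} errors. An error of size $\theta^{-t}$ is invisible in $k_h\theta^nx$ until $n$ reaches $t$, and afterwards acts as a random perturbation. We use this to build a function of many binary variables, each of which passes through three stages. At first it is read correctly by all terms of the average, then by only half of them, and finally by none. In the first and last stages it has no effect on the average, while in the middle stage it multiplies the average by a random factor of mean one. Giving different groups of variables disjoint middle stages, we obtain many independent chances for a large value from a single function of integral about 1. Transplanting a finite model to $\T$ is a familiar device (cf.\ \cite{ma}, \cite{bo88}). Our model is akin to the divergence phenomena for ergodic averages composed with martingales studied by Argiris and Rosenblatt \cite{ar}.

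For rational $\theta$, the terms with $u<n\le\rho u$, where $\rho$ is close to 1, can be compared with a stationary sequence on a solenoid. Different blocks cannot be compared with it simultaneously. We get around this by making a Vitali selection on the solenoid and estimating in $L^2$ the resulting covering functions, rather than $f$ itself. The splitting into a martingale and a square-summable error follows the general strategy of Bourgain's work on pointwise ergodic theorems.

\section{Proof of Theorem 1}

In this section $\theta>1$ is transcendental. We begin with two lemmas. In the first, $\xi_0,\xi_1,\dots$ are uniformly distributed on $\T$, $X$ is uniformly distributed on $[0,1]$, and all these variables are independent.

\bigskip\noindent
{\bf Lemma 1.} {\it Let $I$ be a finite set of nonnegative integers, let $\e_h$ $(h\in I)$ be real numbers and let $N\ge1$. There is a sequence of vectors $(k_h)_{h\in I}\in\Z^I$ along which

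\smallskip\noindent
{\rm (a)} the distribution of $(k_hX)_{h\in I}$ mod $1$ converges weakly to the Haar measure of $\T^I$;

\smallskip\noindent
{\rm (b)} the distribution of $(k_h\theta^nX)_{h\in I,\,1\le n\le N}$ mod $1$ converges weakly to that of
$$
\big(\xi_{h+n}+\e_h\theta^nX\big)_{h\in I,\,1\le n\le N}.
$$}

\noindent
{\bf Proof.} The numbers $\theta^h$ are linearly independent over $\Q$. By Kronecker's theorem there is a sequence of real numbers $\tau\to\infty$, and there are corresponding integers $k_h$, such that
$$
k_h=\tau\theta^h+\e_h+o(1)\qquad(h\in I).
$$
If the integers $c_h$ are not all zero, then $|\sum c_hk_h|\to\infty$. This gives (a). Next, for any integers $c_{h,n}$,
$$
\sum_{h,n}c_{h,n}k_h\theta^n=\tau P(\theta)+\alpha+o(1),
$$
where $P(t)=\sum c_{h,n}t^{h+n}$ and $\alpha=\sum c_{h,n}\e_h\theta^n$. If $P$ is not the zero polynomial, then $P(\theta)\ne0$ and the corresponding Fourier coefficient of the distribution in (b) tends to 0. If $P$ is the zero polynomial, it tends to $\int_0^1e(\alpha x)\,dx$. These limits are exactly the Fourier coefficients of the asserted limit distribution. \qed

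\bigskip\noindent
{\bf Lemma 2.} {\it For almost every $x$ the following holds. For any distinct integers $g_1,\dots,g_u$, the points $(\theta^{n+g_1}x,\dots,\theta^{n+g_u}x)$ are uniformly distributed in $\T^u$ when $n$ runs through any infinite arithmetic progression of positive integers.}

\bigskip\noindent
{\bf Proof.} A nontrivial integer combination of the coordinates equals $\kappa\theta^nx$ with $\kappa\ne0$. Along a fixed progression this sequence is uniformly distributed mod 1 for a.e.\ $x$, by Weyl's metric theorem \cite{we}. There are only countably many cases, so Weyl's criterion gives the result. \qed

\bigskip
The heart of the matter is the following statement.

\bigskip\noindent
{\bf Proposition.} {\it For every integer $s\ge2$ there are $H\ge 2$ and a Borel set $B\subset\T$ such that $\log H\ll s^3e^s$, $|B|\le2/H$ and
$$
\Big|\Big\{x\in[0,1]:\ \sup_{N\ge1}A_N(H{\bf 1}_B)(x)\ge e^s/4\Big\}\Big|\ge1-4e^{-s}.
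$$
The implied constant is absolute.}

\bigskip\noindent
{\bf Proof.} Put
$$
\eta=1/s,\qquad m=s^2,\qquad r=\lceil se^{s+1}\rceil,\qquad M=mr,\qquad H=2^M.
$$
Then $\log H\ll s^3e^s$, and
\begin{equation}\label{num}
(1+\eta)^m\ge e^{s-1/2}\ge \frac{e^s}{4}+1,\qquad (1-\eta)^m\ge e^{-s-1}.
\end{equation}
Divide $\{1,\dots,M\}$ into $r$ groups $G_1,\dots,G_r$ of $m$ elements each. For $y\in\T$ let $\beta(y)=1$ if $y\in[0,\eta)$ and $\beta(y)=0$ otherwise. For $i\in\Z$ let $c(i)=(c_1(i),\dots,c_M(i))$ be the vector of binary digits of the residue of $i$ mod $H$. Thus $c(i)$ takes every value in $\{0,1\}^M$ once in each period.

\medskip\noindent
{\it Step 1. The model.} We shall choose integers $t_1,\dots,t_{r+1}$ with $t_{j+1}\ge t_j+M$. For $c\in\{0,1\}^M$ and $a\in G_j$ set
\begin{equation}\label{eps}
\e_a(c)=\begin{cases}\theta^{\,a-t_j}&\text{if }c_a=1,\\ \theta^{\,a-t_{j+1}}&\text{if }c_a=0.\end{cases}
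\end{equation}
For $\ell\in\Z$, $z\in\T^M$ and $x\in[0,1]$ define
\begin{equation}\label{W}
W_n(\ell,z,x)=H\prod_{a=1}^M{\bf 1}\Big\{\beta\big(z_a+\e_a(c(\ell-n))\,\theta^nx\big)=c_a(\ell-n)\Big\}.
\end{equation}
This depends on $\ell$ only mod $H$. In the present step, probabilities refer to Lebesgue measure on $\T^M\times[0,1]$. We claim that the $t_j$, and positive integers $N_1<\dots<N_r$, can be chosen so that for every $\ell$
\begin{equation}\label{claim}
\max_{j\le r}\frac1{N_j}\sum_{n=1}^{N_j}W_n(\ell,z,x)\ge\frac{e^s}4\qquad\text{with probability at least }1-2e^{-s}.
\end{equation}

Take $t_1=0$ and suppose that $t_1,\dots,t_j$ and $N_1,\dots,N_{j-1}$ have been chosen. Define $W^{(j)}_n$ as in (\ref{W}), but with $\e_a(c)$ replaced by 0 whenever (\ref{eps}) involves one of $t_{j+1},\dots,t_{r+1}$. Call the pair $(a,c)$ \emph{perturbed} if $\e_a(c)$ has been kept. This means that
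$$
a\in G_1\cup\dots\cup G_{j-1},\qquad\text{or}\qquad a\in G_j\ \text{ and }\ c_a=1.
$$
Fix $c$. The $n$ with $c(\ell-n)=c$ form an arithmetic progression of density $1/H$. The exponents in (\ref{eps}) are distinct for distinct $a$, since any two different $t$'s differ by at least $M$. Hence Lemma 2 shows that for a.e.\ $x$ and all $\ell,z$
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^NW_n^{(j)}(\ell,z,x)=\sum_{c\in\{0,1\}^M}\ \prod_{a=1}^Mw_a(c_a)=\prod_{a=1}^M\big(w_a(0)+w_a(1)\big),
$$
where
$$
w_a(c_a)=\begin{cases}\eta^{c_a}(1-\eta)^{1-c_a}&\text{if $(a,c)$ is perturbed},\\ {\bf 1}\{\beta(z_a)=c_a\}&\text{otherwise}.\end{cases}
$$
If $a$ belongs to a group before $G_j$, then $w_a(0)+w_a(1)=(1-\eta)+\eta=1$. If $a$ belongs to a group after $G_j$, exactly one of the two indicators equals 1, and the sum is again 1. Only $G_j$ remains, and the limit is
\begin{equation}\label{V}
V_j(z)=\prod_{a\in G_j}\big({\bf 1}\{\beta(z_a)=0\}+\eta\big).
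\end{equation}
Choose $N_j>N_{j-1}$ (with $N_0=0$) so large that, for each of the $H$ residues $\ell$,
$$
\frac1{N_j}\sum_{n=1}^{N_j}W^{(j)}_n\ge V_j-1
$$
outside a set of probability $e^{-s}/(2r)$.

We now choose $t_{j+1}$. Whatever the later $t$'s may be, for $n\le N_j$ the terms omitted in passing from $W_n$ to $W_n^{(j)}$ are at most $\delta=\theta^{M+N_j-t_{j+1}}$. Therefore $W_n=W_n^{(j)}$ for all $n\le N_j$, unless some $z_a$ is within distance $\delta$ of $0$ or $\eta$. This exceptional event has probability at most $4M\delta$. Take $t_{j+1}\ge t_j+M$ so large that $4M\delta\le e^{-s}/(2r)$. This completes the inductive choice.

For each $\ell$ it follows that, with probability at least $1-e^{-s}$,
$$
\frac1{N_j}\sum_{n=1}^{N_j}W_n\ge V_j-1\qquad\text{for all }j\le r.
$$
The variables $V_1,\dots,V_r$ are independent, and each equals $(1+\eta)^m$ with probability $(1-\eta)^m$. By (\ref{num}), the probability that none of them takes this value is at most $\exp(-re^{-s-1})\le e^{-s}$. Another use of (\ref{num}) gives (\ref{claim}).

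\medskip\noindent
{\it Step 2. Realization on a torus.} Put $N=N_r$ and let $L$ be a multiple of $H$ with $L\ge2Ne^s$. Let $I$ be the set of integers
$$
h=a(L+N)+i,\qquad 0\le a\le M,\quad 0\le i<L.
$$
We write $(a,i)$ for $h$, and $\xi_{a,i}$ for $\xi_{a(L+N)+i}$. The variables $\xi_{a,i}$ with $0\le a\le M$ and $0\le i<L+N$ are independent. Set
$$
\e_{0,i}=0,\qquad \e_{a,i}=\e_a(c(i))\quad(1\le a\le M).
$$
The coordinates with $a=0$ serve as a clock. For $y=(y_{a,i})\in\T^I$ let $i(y)$ be the least index $i$ at which the fractional part of $y_{0,i}$ is minimal, and put
$$
E=\big\{y\in\T^I:\ \beta(y_{a,i(y)})=c_a(i(y))\ \text{ for }1\le a\le M\big\}.
$$
The boundary of $E$ has Haar measure zero. Under Haar measure, $i(y)$ is uniform on $\{0,\dots,L-1\}$ and independent of the coordinates with $a\ge1$. As $H$ divides $L$, the measure of $E$ is
\begin{equation}\label{mE}
\frac1H\sum_{c\in\{0,1\}^M}\prod_{a=1}^M\eta^{c_a}(1-\eta)^{1-c_a}=\frac1H.
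\end{equation}

Consider the limit process of Lemma 1,
$$
Y_n=\big(\xi_{a,i+n}+\e_{a,i}\theta^nX\big)_{(a,i)\in I},\qquad 1\le n\le N.
$$
Let $\ell$ be the position of the smallest fractional part among $\xi_{0,0},\dots,\xi_{0,L+N-1}$. It is uniformly distributed, so $N\le\ell<L$ with probability at least $1-2N/L\ge1-e^{-s}$. On this event $i(Y_n)=\ell-n$ for all $1\le n\le N$. Consequently
$$
H{\bf 1}_E(Y_n)=W_n(\ell,z,X),\qquad\text{where }z=(\xi_{1,\ell},\dots,\xi_{M,\ell}).
$$
Given $\ell$, the pair $(z,X)$ is uniformly distributed on $\T^M\times[0,1]$. Thus (\ref{claim}) gives
\begin{equation}\label{model}
\max_{j\le r}\frac1{N_j}\sum_{n=1}^{N_j}H{\bf 1}_E(Y_n)\ge\frac{e^s}4\qquad\text{with probability at least }1-3e^{-s}.
\end{equation}

\medskip\noindent
{\it Step 3. Passage to the circle.} With $(k_h)$ as in Lemma 1, let
$$
B=\{y\in\T:\ (k_hy)_{h\in I}\in E\}.
$$
By Lemma 1(a) and (\ref{mE}), $|B|\to1/H$. Each $Y_n$ is uniformly distributed on $\T^I$, so almost surely none of $Y_1,\dots,Y_N$ lies on the boundary of $E$. Hence Lemma 1(b) shows that the distribution of the $0$--$1$ vector $({\bf 1}_B(\theta^nX))_{n\le N}$ converges to that of $({\bf 1}_E(Y_n))_{n\le N}$. In view of (\ref{model}), any sufficiently late member of the sequence $(k_h)$ yields a set $B$ with the required properties. \qed

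\bigskip\noindent
{\bf Proof of Theorem 1.} Let $H_s,B_s$ be given by the Proposition, and put
$$
f_s=H_s{\bf 1}_{B_s},\qquad F=\sum_{s\ge2}se^{-s}f_s.
$$
Fix $0\le\gamma<1$. Since $|B_s|\le2/H_s$, the norm of $f_s$ in the Orlicz space $L(\log L)^\gamma$ is
$$
\ll(\log H_s)^\gamma\ll s^3e^{\gamma s}.
$$
The series for $F$ therefore converges in this space, and $F$ satisfies (\ref{orl}).

By the Borel--Cantelli lemma, for a.e.\ $x\in[0,1]$ and all large $s$ we have
$$
\sup_NA_NF(x)\ge se^{-s}\sup_NA_Nf_s(x)\ge s/4.
$$
Each $A_NF$ is finite a.e., so $\limsup A_NF=\infty$ a.e.\ on $[0,1]$. The identity
\begin{equation}\label{dil}
A_NF(\theta x)=\frac{N+1}NA_{N+1}F(x)-\frac{F(\theta x)}N
\end{equation}
extends this to a.e.\ $x>0$. The function $f(y)=F(y)+F(-y)$ has all the stated properties. \qed

\section{Proof of Theorem 2}

It is enough to prove (\ref{weak}). Indeed, (\ref{rr}) holds for continuous $f$ by Weyl's theorem. By (\ref{weak}) and density it then holds for all $f\in L^1(\T)$ and a.e.\ $x\in[0,1]$. Formula (\ref{dil}) and the reflection $y\mapsto-y$ extend it to a.e.\ $x\in\R$.

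We may assume $f\ge0$. Splitting the indices $n$ into residue classes mod $d$, we see that $\sup_NA_Nf(x)$ is at most the sum of the maximal functions for the ratio $\theta^d$, taken at the points $x,\theta^{-1}x,\dots,\theta^{1-d}x$. So we may also assume that
$$
\theta=p/q,\qquad p>q\ge1,\qquad (p,q)=1.
$$
Implied constants in this section depend only on $\theta$.

\medskip
Let $\Omega$ be the compact group dual to the discrete group $\Lambda=\Z[1/(pq)]$, and let $\mu$ be its Haar probability measure. For $k\in\Lambda$ write the corresponding character as $e(\pi_k(\omega))$, where $\pi_k:\Omega\to\T$. For $k\neq0$ the map $\pi_k$ carries $\mu$ to Lebesgue measure. Multiplication by $\theta$ is an automorphism of $\Lambda$, and its dual $\s$ is an invertible measure preserving map of $\Omega$ with $\pi_k\circ\s=\pi_{\theta k}$.

For $S\subset\Lambda$ let $P_S$ be the orthogonal projection of $L^2(\mu)$ onto the closed span of the characters indexed by $S$. When $S=g\Z$, this is the conditional expectation given $\pi_g$.

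A function of the form $F=\varphi\circ\pi_g$ will be called \emph{$g$-measurable}, and we associate with it the function $F^\circ(x)=\varphi(gx)$ on $[0,1]$. A function which is $lg$-measurable for some integer $l\ge1$ is also $g$-measurable, and the two definitions of $F^\circ$ agree. Periodicity of $\varphi$ gives
\begin{equation}\label{trace}
\int_0^1|F^\circ(x)|\,dx\le2\int_\Omega|F|\,d\mu\qquad\text{if $F$ is $g$-measurable and }g\ge1.
\end{equation}
In particular, an inequality valid $\mu$-a.e.\ between $g$-measurable functions remains valid a.e.\ on $[0,1]$ for the associated functions.

The next lemma says that a function which is almost invariant under $\s$ has little of its spectrum in any given range of denominators. Put $\Lambda_w=q^{-w}\Z[1/p]$ for $w\in\Z$. These groups increase with $w$, and $\theta\Lambda_w=\Lambda_{w+1}$.

\bigskip\noindent
{\bf Lemma 3.} {\it Let $v\ge1$ be an integer and $S=\Lambda_v\setminus\Lambda_0$. For every $D\in L^2(\mu)$,
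$$
\|P_SD\|_2^2\le2\,\|D\|_2\,\|D\circ\s^v-D\|_2.
$$}

\noindent
{\bf Proof.} The sets $S_i=\theta^{iv}S=\Lambda_{(i+1)v}\setminus\Lambda_{iv}$ $(i\ge0)$ are disjoint. Let $\alpha_i=\|P_{S_i}D\|_2$, so that $\sum\alpha_i^2\le\|D\|_2^2$. Since $\|P_{S_{i+1}}(D\circ\s^v)\|_2=\alpha_i$, we have
$$
\sum_{i\ge0}(\alpha_i-\alpha_{i+1})^2\le\sum_{i\ge0}\|P_{S_{i+1}}(D\circ\s^v-D)\|_2^2\le\|D\circ\s^v-D\|_2^2.
$$
Now apply the Cauchy--Schwarz inequality to
$$
\alpha_0^2=\sum_{i\ge0}(\alpha_i-\alpha_{i+1})(\alpha_i+\alpha_{i+1}). \eqno\qed
$$

\bigskip\noindent
{\bf Proof of Theorem 2.}

\medskip\noindent
{\it Step 1. Blocks.} Choose $1<\rho\le2$ with $q^\rho\le p$, and an integer $u_0$ with $(\rho-1)u_0\ge2$. Define $u_{j+1}=\lfloor\rho u_j\rfloor$. Then
\begin{equation}\label{geo}
\frac{1+\rho}2\,u_j\le u_{j+1}\le\rho u_j,\qquad g_j:=p^{u_j}q^{-u_{j+1}}\ge1.
\end{equation}
For $u_j<n\le u_{j+1}$ the number $\theta^n$ is an integer multiple of $g_j$. Hence, with $\tilde f=f\circ\pi_1$, the block average
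$$
Y_j=\frac1{u_{j+1}-u_j}\sum_{u_j<n\le u_{j+1}}\tilde f\circ\s^n
$$
is $g_j$-measurable, and $Y_j^\circ(x)$ is the average of $f(\theta^nx)$ over the same block. Moreover
$$
\sup_NA_Nf(x)\le\sum_{n\le u_0}f(\theta^nx)+2\sup_jY_j^\circ(x).
$$
The first sum has integral $\ll\|f\|_1$ over $[0,1]$. It therefore suffices to show that, uniformly in $J$ and $\lambda>0$,
\begin{equation}\label{goal}
\Big|\Big\{x\in[0,1]:\ \max_{j\le J}Y_j^\circ(x)>\lambda\Big\}\Big|\ll\|f\|_1/\lambda.
\end{equation}

\medskip\noindent
{\it Step 2. A covering of the solenoid sets.} Let $E_j=\{Y_j>\lambda\}\subset\Omega$. For $E\subset\Omega$ and $t\ge0$ write
$$
E(t)=\bigcup_{n\in\Z,\ |n|\le t}\s^nE.
$$
For $j=J,J-1,\dots,0$, in this order, define
$$
E_j'=E_j\setminus\bigcup_{j<l\le J}E_l'(u_l),\qquad V_j=E_j'(u_j/2).
$$
Then
\begin{equation}\label{cover}
E_j\subset\bigcup_{j\le l\le J}E_l'(u_l).
\end{equation}
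The sets $V_j$ are disjoint, because a common point of $V_j$ and $V_l$ with $j<l$ would produce a point of $E_j'\cap E_l'(u_l)$. At every point of $V_l$ we have, by (\ref{geo}),
$$
\frac1{6u_l+1}\sum_{|n|\le3u_l}\tilde f\circ\s^n\gg\lambda.
$$
The maximal ergodic theorem, applied to $\s$ and $\s^{-1}$, now yields
\begin{equation}\label{vit}
\sum_{l\le J}\mu(V_l)\ll\|f\|_1/\lambda.
\end{equation}

Next we smooth the covering. Let $\Delta_l(\omega)$ be the least $|n|$ with $\s^n\omega\in E_l'$, or $\infty$ if there is no such $n$. Put
$$
D_l=\min\big\{1,\ \max(0,\,2-\Delta_l/u_l)\big\}.
$$
This function equals 1 on $E_l'(u_l)$. It vanishes outside $E_l'(2u_l)$, a set covered by a bounded number of images of $V_l$ under powers of $\s$. Also $|D_l\circ\s^v-D_l|\le v/u_l$ for $v\ge1$. Consequently
\begin{equation}\label{D}
\|D_l\|_2^2\le\|D_l\|_1\ll\mu(V_l),\qquad \|D_l\circ\s^v-D_l\|_2\ll\frac v{u_l}\,\mu(V_l)^{1/2}.
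\end{equation}

\medskip\noindent
{\it Step 3. Return to the line.} Put $F_j=\sum_{j\le l\le J}D_l$. By (\ref{cover}), ${\bf 1}_{E_j}\le F_j\le F_0$. Since ${\bf 1}_{E_j}$ is $g_j$-measurable and $p^{u_j}\Z\subset g_j\Z$, taking conditional expectations gives
\begin{equation}\label{split}
{\bf 1}_{E_j}\le P_{g_j\Z}F_j\le Q_j+R_j\qquad\mu\text{-a.e.},
\end{equation}
where
$$
Q_j=P_{p^{u_j}\Z}F_0,\qquad R_j=P_{g_j\Z\setminus p^{u_j}\Z}F_j.
$$
All the functions in (\ref{split}) are $g_j$-measurable. By (\ref{trace}), for a.e.\ $x\in[0,1]$ the inequality $Y_j^\circ(x)>\lambda$ therefore implies
$$
Q_j^\circ(x)\ge1/2\qquad\text{or}\qquad |R_j^\circ(x)|\ge1/2.
$$

The groups $p^{u_j}\Z$ decrease, so $(Q_j)$ is a reverse martingale. Its terms are all $1$-measurable, and hence $(Q_j^\circ)$ has on $[0,1]$ the same joint distribution as $(Q_j)$ has on $\Omega$. Doob's inequality, (\ref{D}) and (\ref{vit}) give
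\begin{equation}\label{Q}
\Big|\Big\{x\in[0,1]:\ \max_{j\le J}Q_j^\circ(x)\ge1/2\Big\}\Big|\le2\|F_0\|_1\ll\|f\|_1/\lambda.
\end{equation}

To estimate $R_j$, let $v=u_{j+1}$. We have $g_j\Z\subset\Lambda_v$. Since $(p,q)=1$, we also have $g_j\Z\cap\Lambda_0=p^{u_j}\Z$. Thus $g_j\Z\setminus p^{u_j}\Z\subset\Lambda_v\setminus\Lambda_0$, and Lemma 3 together with (\ref{D}) gives
$$
\|R_j\|_2\le\sum_{j\le l\le J}\|P_{\Lambda_v\setminus\Lambda_0}D_l\|_2\ll\sum_{j\le l\le J}\Big(\frac{u_j}{u_l}\Big)^{1/2}\mu(V_l)^{1/2}.
$$
By (\ref{geo}), the factor $(u_j/u_l)^{1/2}$ decays geometrically in $l-j$. Young's convolution inequality and (\ref{vit}) therefore imply
$$
\sum_{j\le J}\|R_j\|_2^2\ll\sum_{l\le J}\mu(V_l)\ll\|f\|_1/\lambda.
$$
Applying (\ref{trace}) to $|R_j|^2$, and then Chebyshev's inequality, we obtain
\begin{equation}\label{R}
\sum_{j\le J}\big|\{x\in[0,1]:\ |R_j^\circ(x)|\ge1/2\}\big|\le8\sum_{j\le J}\|R_j\|_2^2\ll\|f\|_1/\lambda.
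\end{equation}
Relations (\ref{Q}) and (\ref{R}) give (\ref{goal}), and Theorem 2 is proved. \qed

\end{document}
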